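\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{openproblem}[remark]{Open Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{On the Power of a Single Priority Order\\ for Greedy Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how much a greedy matching algorithm gains from knowing the graph in advance. In the max-min greedy matching problem, the algorithm sees a bipartite graph with a perfect matching and ranks the offline vertices. An adversary then orders the online vertices, and each of them takes its highest ranked free neighbor. The best fraction $\rho$ of the optimum that can always be guaranteed was known to lie between $0.51$ and $2/3$.

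We first prove that $\rho\le 1-1/e\approx 0.632$. In particular, the answer is not $2/3$. Our graphs contain many overlapping triangular instances, and every priority order fails on one of them.

We then settle the problem for regular graphs of large degree. The best guarantee for $\Delta$-regular graphs tends to exactly $1-1/e$ as $\Delta$ grows. The previous bounds were $5/9-o(1)$ and $8/9$.

Finally, we give a deterministic polynomial time category algorithm that guarantees $5/9\approx 0.556$ on every graph. The exact value of $\rho$ for general graphs remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(U,V,E)$ be a bipartite graph with online side $U$ and offline side $V$. One of the simplest ways to build a matching in $G$ is to fix a priority order on $V$, and to give each arriving vertex of $U$ its free neighbor of highest priority. The resulting matching is maximal, so it is at least half as large as a maximum matching. Anything beyond one half has to come from the choice of the order. We review what is known about this choice before stating our results.

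\paragraph{Adversarial Online Model.} When the graph is unknown, no deterministic order beats $1/2$. Karp, Vazirani, and Vazirani~\cite{KVV} showed that a secret random order, which gives the \textsc{Ranking} algorithm, achieves the optimal ratio $1-1/e$. Their hard instance is the triangular graph. That graph is hard only as long as it is unknown, since ranking its offline vertices by increasing degree yields a perfect matching.

\paragraph{Orders Computed from the Input.} D\"urr, Konrad, and Renault~\cite{DKR} introduced category algorithms, which split $V$ into categories and rank one category after another. They obtained the ratio $3/5$ by promoting the vertices left unmatched in an earlier pass over the same arrival sequence. Borodin, Pankratov, and Salehi-Abari~\cite{BPS} analyzed the $k$-pass version of this algorithm exactly. They also considered \textsc{MinDegree}, which reads its order off a graph known in advance, and proved that it does not beat $1-1/e$ in the known IID model. Their proof disguises the block triangular graph of Goel and Mehta~\cite{GM}. A few extra vertices, too few to affect the size of the matching, make all blocks look alike to the degree rule.

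\paragraph{Max-Min Greedy Matching.} Now suppose that the algorithm knows the whole graph and may compute any order from it, but the arrival order is chosen afterwards by an adversary who sees the priorities. Let $\rho$ be the best ratio that can be guaranteed on all graphs. The question comes from posted prices: it is equivalent to setting static item prices for unit-demand buyers with known $0/1$ values~\cite{EFF}. Cohen-Addad, Eden, Feldman, and Fiat~\cite{CEFF} showed that $\rho\le 2/3$, using the cycle on six vertices. Eden, Feige, and Feldman~\cite{EFF} proved that $\rho\ge 1/2+1/86>0.51$, and that $5/9$ is achievable on Hamiltonian graphs. To our knowledge, neither bound on $\rho$ has been improved since.

\paragraph{Regular Graphs and Divisible Items.} For $\Delta$-regular graphs, Eden et al.~\cite{EFF} proved a guarantee of $5/9-O(1/\sqrt{\Delta})$, and gave examples of arbitrarily large degree on which no order beats $8/9$. Chan, Tang, and Xue~\cite{CTX} studied a fractional variant in which items are cut into many small pieces. They showed that a round-robin order achieves $1-1/e$ there, and that their analysis of this particular order is tight.

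\subsection{Summary of Our Results}

\paragraph{Our Negative Result.} We prove that $\rho\le 1-1/e$ (Theorem~\ref{thm:main}). Thus, in the worst case, full knowledge of the graph is worth no more than the secret randomness of \textsc{Ranking}. The bound persists when every vertex is replaced by any number of copies.

Our construction resembles that of~\cite{BPS}: both hide a triangular graph from the priority rule by means of a negligible set of vertices. There, one triangular graph is hidden from one rule. We must hide it from all rules at once. We therefore place $d$ triangular structures on the same vertex set, one for each coordinate of $[k]^d$. Each coordinate receives a small surplus of online vertices, which plays the role of the disguise. A single surplus costs the adversary almost nothing, but together they prevent any order from following all the coordinates.

\paragraph{Our Results for Regular Graphs.} We prove that the best guarantee for $\Delta$-regular graphs converges to $1-1/e$ (Theorem~\ref{thm:regular}). A random order attains the limit even though the adversary sees it. For the matching negative result we equalize the degrees with a device from~\cite{BPS}, namely many copies of a graph that share a small gadget.

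\paragraph{Our Positive Result for General Graphs.} We prove that $\rho\ge 5/9$, with an order computable in polynomial time (Theorem~\ref{thm:general}). The order is given by categories that come from a minimum cost flow.

\paragraph{Other Ideas That We Use.} Product graphs with many hidden directions appear in streaming lower bounds such as Kapralov's~\cite{Kapralov}. Approximating monotone families by juntas after a small change of bias goes back to Dinur and Safra~\cite{DS}; see also~\cite{DFR}. Our adversary plans its moves with the water-filling process of Kalyanasundaram and Pruhs~\cite{KP}. The function $e^{t-1}$ in Section~\ref{sec:regular} is the gain-sharing function of Devanur, Jain, and Kleinberg~\cite{DJK}. Alternating two categories along a cycle is the idea behind the $5/9$ bound for Hamiltonian graphs in~\cite{EFF}.

\paragraph{Organization.} Section~\ref{sec:prelim} contains the definitions and tools. Section~\ref{sec:negative} proves the bound $1-1/e$, Section~\ref{sec:regular} treats regular graphs, and Section~\ref{sec:general} gives the $5/9$ algorithm. Section~\ref{sec:conclusion} lists the questions that remain.

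\section{Preliminaries}
\label{sec:prelim}

Unless we say otherwise, $G=(U,V,E)$ is a simple bipartite graph with $|U|=|V|=n$ that has a perfect matching. We write $N(\cdot)$ for neighborhoods and $M(u)$ for the partner of $u$ in a matching $M$. A \emph{priority order} $\sigma$ is a linear order of $V$, and $v\prec v'$ means that $v$ has higher priority than $v'$. Given an arrival order $\pi$ of $U$, the matching $\textsc{Ranking}(\pi,\sigma)$ is formed by giving each arriving vertex its first free neighbor under $\sigma$, if it has one.

\begin{definition}
The \emph{max-min ratio} of $G$ is
\[ \rho(G)=\max_\sigma\min_\pi \frac{|\textsc{Ranking}(\pi,\sigma)|}{n}. \]
We let $\rho$ be the infimum of $\rho(G)$ over all $G$, and $\rho_\Delta$ the infimum over $\Delta$-regular $G$.
\end{definition}

\subsection{Witnesses and Certificates}

The next two lemmas remove $\pi$ from the discussion. The first serves our negative results and the second our positive results.

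\begin{definition}
A \emph{witness} against $\sigma$ is a triple $(S,X,M)$ with $S\subseteq V$ and $X\subseteq U$, where $M$ matches all of $N(S)\setminus X$ into $V\setminus S$, and $M(u)\prec v$ for every $u\in N(S)\setminus X$ and $v\in S\cap N(u)$. Its \emph{value} is $|S|-|X|$.
\end{definition}

\begin{lemma}\label{lem:witness}
If $(S,X,M)$ is a witness against $\sigma$, then for some $\pi$ at least $|S|-|X|$ offline vertices remain unmatched.
\end{lemma}

\begin{proof}
Let the vertices of $N(S)\setminus X$ arrive first, in the order that $\sigma$ induces on their partners in $M$. We claim that each such $u$ takes $M(u)$ or a vertex of higher priority. Indeed, by induction all earlier arrivals took vertices preceding $M(u)$, so $M(u)$ is free when $u$ arrives. Hence $u$ does not take a vertex of $S$, and only members of $X$ can be matched into $S$.
\end{proof}

\begin{lemma}\label{lem:certificate}
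Fix $\sigma$. Suppose that nonnegative numbers $c_v$ for $v\in V$, $\xi_u$ for $u\in U$, and $\delta(u,v)$ for $(u,v)\in E$ satisfy the following.
\begin{enumerate}
\item[(a)] Each $v\in V$ is the first neighbor under $\sigma$ of some online vertex, or has $\sum_u\delta(u,v)\ge c_v$.
\item[(b)] Each edge $(u,v')$ has $c_{v'}+\sum_{v\in N(u),\,v\succ v'}\delta(u,v)\le 1+\xi_u$.
\end{enumerate}
Then $|\textsc{Ranking}(\pi,\sigma)|\ge\sum_v c_v-\sum_u\xi_u$ for every $\pi$.
\end{lemma}

\begin{proof}
Let $M=\textsc{Ranking}(\pi,\sigma)$. If $v$ is unmatched, then every neighbor of $v$ is matched to a vertex preceding $v$. So $v$ is nobody's first neighbor, and (a) gives $c_v\le\sum_u\delta(u,v)$. Therefore
\[ \sum_v c_v\le\sum_{(u,v')\in M}\Big(c_{v'}+\sum_{v\in N(u),\,v\succ v'}\delta(u,v)\Big)\le|M|+\sum_u\xi_u. \qedhere \]
\end{proof}

\subsection{Down-Sets in Product Spaces}

Fix an integer $k\ge3$, let $[k]=\{1,\dots,k\}$, and order $[k]^d$ coordinatewise. A \emph{down-set} is a set $D$ such that $y\le x\in D$ implies $y\in D$. We write $y^{i\to a}$ for $y$ with its $i$th coordinate replaced by $a$, and $y_J$ for the restriction of $y$ to $J\subseteq[d]$.

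Let $\nu_q$ be the product measure in which each coordinate is set to $1$ with probability $q$, and is otherwise uniform in $[k]$. We abbreviate
\[ \mu=\nu_0 \qquad\text{and}\qquad \nu=\nu_{1/k}, \]
and use these symbols in every dimension. For $q\le1/k$, each value of a coordinate has probability at least $1/(2k)$. For a down-set $D$, the measure $\nu_q(D)$ is nondecreasing in $q$.

For a function $f$ on $[k]^d$, its \emph{spread} in direction $i$ under a given measure is
\[ s_i(f)=\max_a\E[f\mid y_i=a]-\min_a\E[f\mid y_i=a]. \]

\begin{lemma}\label{lem:spread}
Under either $\mu$ or $\nu$, every $f:[k]^d\to[0,1]$ has $\sum_i s_i(f)\le\sqrt{kd}$.
\end{lemma}

\begin{proof}
The functions $\E[f\mid y_i]-\E f$ are orthogonal projections of $f$ onto mutually orthogonal subspaces, so their variances sum to at most $\mathrm{Var}(f)\le1/4$. The $i$th function takes two values at distance $s_i(f)$, each with probability at least $1/(2k)$, so its variance is at least $s_i(f)^2/(4k)$. Thus $\sum_i s_i(f)^2\le k$, and we apply Cauchy--Schwarz.
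\end{proof}

The following inequality, of a standard type, says that a small down-set gains a large factor from the bias.

\begin{lemma}\label{lem:growth}
For every down-set $D$ and $0\le q<1$ we have $\nu_q(D)\ge\mu(D)^{1-q}$.
\end{lemma}

\begin{proof}[Proof by induction on the dimension]
Dimension $0$ is trivial. Let $D_1\supseteq\dots\supseteq D_k$ be the slices of $D$ along the last coordinate, and put $f(a)=\mu(D_a)^{1-q}$. Let $\|\cdot\|$ be the $L^{1/(1-q)}$ norm for the uniform measure on $[k]$. Weighted AM--GM gives
\[ \|\one_{[j]}\|=(j/k)^{1-q}\le q+(1-q)j/k=\nu_q([j]). \]
Since $f$ is nonincreasing, it is a nonnegative combination of the functions $\one_{[j]}$. The triangle inequality now gives $\mu(D)^{1-q}=\|f\|\le\E_{\nu_q}f$. By induction $f(a)\le\nu_q(D_a)$, so $\E_{\nu_q}f\le\nu_q(D)$.
\end{proof}

We use Friedgut's junta theorem for finite product spaces.

\begin{theorem}[Friedgut~\cite{Friedgut}; see {\cite[Chapter 10]{ODonnell}}]\label{thm:friedgut}
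For all $\theta,I,\zeta>0$ there is an $F$ with the following property. Let $\omega$ be a distribution on a finite set $\Omega$ in which every point has probability at least $\theta$. Suppose that $D\subseteq\Omega^d$ satisfies
\[ \sum_{i=1}^d\Pr_{y\sim\omega^d}\big[\one_D(y^{i\to a})\text{ is not constant in }a\big]\le I. \]
Then $D$ differs in $\omega^d$-measure at most $\zeta$ from a set that depends on at most $F$ coordinates.
\end{theorem}

\begin{lemma}\label{lem:junta}
For every $\alpha\in(0,1)$ there is an $F=F(k,\alpha)$ such that the following holds in every dimension. For each down-set $D$ with $\mu(D)\ge\alpha$, there is a set $K$ depending on at most $F$ coordinates with
\[ \nu(K)\ge\alpha^{1-1/(2k)}-\alpha \qquad\text{and}\qquad \nu(K\setminus D)\le\alpha. \]
\end{lemma}

\begin{proof}
Differentiating the product measure gives
\[ \frac{d}{dq}\nu_q(D)=\sum_i\E_{y\sim\nu_q}\Big[\one_D(y^{i\to1})-\frac1k\sum_a\one_D(y^{i\to a})\Big]. \]
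The bracket is nonnegative, and it is at least $1/k$ when $\one_D(y^{i\to a})$ is not constant in $a$. By the mean value theorem, the derivative is at most $2k$ at some $q\in[1/(2k),1/k]$. Apply Theorem~\ref{thm:friedgut} to $\nu_q$ with $\theta=1/(2k)$, $I=2k^2$ and $\zeta=\alpha^2$. We obtain a set $J$ of at most $F$ coordinates such that $\psi(y)=\nu_q(D\mid y_J)$ satisfies $\E_{\nu_q}\min(\psi,1-\psi)\le\alpha^2$.

Let $K=\{y:\psi(y)\ge1-\alpha\}$. This is a down-set because $\psi$ is nonincreasing. Outside $K$ we have $\psi\le\min(\psi,1-\psi)/\alpha$, so $\nu_q(D\setminus K)\le\alpha$. By Lemma~\ref{lem:growth},
\[ \nu(K)\ge\nu_q(K)\ge\nu_q(D)-\alpha\ge\alpha^{1-q}-\alpha\ge\alpha^{1-1/(2k)}-\alpha. \]
Every slice of $D$ is a down-set, so $\nu(D\mid y_J)\ge\psi(y)\ge1-\alpha$ for $y\in K$. This gives $\nu(K\setminus D)\le\alpha$.
\end{proof}

\section{No Priority Order Beats $1-1/e$}
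\label{sec:negative}

In this section we construct graphs $G_{k,d,n}$ and prove our main theorem.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a $d$ such that, for every positive multiple $n$ of $k^{2d}$, every priority order on $G_{k,d,n}$ has a witness against it of value at least $(1/e-7/k)n$. Consequently,
\[ \rho\le1-\frac1e. \]
\end{theorem}

\subsection{The Graph Construction}

Let $d\ge2$ and let $n$ be a positive multiple of $k^{2d}$. Every vertex of $G_{k,d,n}$ has a \emph{type} in $[k]^d$.
\begin{itemize}
\item There are $n\mu(x)$ offline vertices of type $x$.
\item There are $n\nu(y)$ online vertices of type $y$.
\item An online vertex of type $y$ is adjacent to an offline vertex of type $x$ if and only if $y\le x$.
\end{itemize}
The vertices of one type on one side form a \emph{class}. In one coordinate, $\nu(1)=(2k-1)/k^2$ and $\nu(b)=(k-1)/k^2$ for $b\ge2$. Hence the class sizes are integers, and every online class has at least $(k-1)^d>k$ vertices.

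\begin{claim}\label{clm:coupling}
There is a joint distribution $\gamma(x,y)$ with marginals $\mu$ and $\nu$ that is positive exactly when $y\le x$. In particular, $G_{k,d,n}$ has a perfect matching.
\end{claim}

\begin{proof}
By taking products, it suffices to treat one coordinate. Put $\gamma(a,b)=k^{-4}$ for $2\le b<a$, and $\gamma(b,b)=(k-1)k^{-2}-(k-b)k^{-4}$ for $b\ge2$. Put $\gamma(1,1)=1/k$, and $\gamma(a,1)=k^{-2}+(k-2a+2)k^{-4}$ for $a\ge2$. These numbers are positive, the sum for each fixed $a$ is $1/k$, and the sum for each fixed $b\ge2$ is $\nu(b)$. The sum for $b=1$ is then $\nu(1)$.

Spreading weight $n\gamma(x,y)$ evenly over the edges between the classes $x$ and $y$ gives a fractional perfect matching. A bipartite graph with a fractional perfect matching has an integral one.
\end{proof}

Grouping the vertices by any one coordinate gives a block triangular pattern with $k$ levels. If both sides had distribution $\mu$, then ranking $V$ by increasing coordinate sum would produce a perfect matching. The surplus of online vertices at level $1$ is there to defeat such orders.

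\subsection{Water-Filling Along the Priority Order}

Fix $\sigma$, and let $v_1\prec\dots\prec v_n$ be the offline vertices. We call $t$ the \emph{position} of $v_t$. The adversary runs the following auxiliary process, in which the usual roles of the two sides are reversed. Every online vertex $u$ starts with load $L_0(u)=0$. At step $t$, the vertex $v_t$ pours one unit of water into its least loaded neighbors. That is, $\lambda(v_t)$ is the unique number with
\[ \sum_{u\in N(v_t)}\big(\lambda(v_t)-L_{t-1}(u)\big)_+=1, \]
we set $L_t(u)=\max\{L_{t-1}(u),\lambda(v_t)\}$ for $u\in N(v_t)$, and all other loads stay the same. The water of $v_t$ in $u$ occupies the heights $(L_{t-1}(u),L_t(u)]$.

Vertices in the same online class always have the same load. For $h>0$, let $\tau_h(y)$ be the step at which the load of class $y$ first reaches $h$, or $\infty$ if it never does. We record three facts.
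\begin{enumerate}
\item[(W1)] $\tau_h(y)$ is the position of the first neighbor $v$ of class $y$ with $\lambda(v)\ge h$. Hence it is nondecreasing in $y$ and in $h$.
\item[(W2)] If $v$ has water at height $h$, then $h\le\lambda(v)<h+1/k$. This is because $v$ gives equal amounts to all members of a class, and each online class has more than $k$ members.
\item[(W3)] At least $(1-h)n$ offline vertices have $\lambda(v)\ge h$. Indeed, every other vertex has its whole unit of water below height $h$, where there is room for only $hn$ units.
\end{enumerate}

The main step of the proof is that loads rise slowly, no matter how $\sigma$ is chosen. It is essential that the constant $T$ below does not depend on $d$.

\begin{lemma}\label{lem:slow}
There is an integer $T=T(k)$ such that, for all $d\ge2$, all admissible $n\ge T$, all $\sigma$ and all $h>0$, the set
\[ B_h=\{y:\ \tau_{h+1/k}(y)<\infty\ \text{ and }\ \tau_{h+1/k}(y)\le\tau_h(y)+n/T\} \]
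has $\nu(B_h)\le k^{-2}$.
\end{lemma}

Informally, a class in $B_h$ must receive $1/k$ units of water per vertex soon after its load reaches $h$. The earliest $\alpha$ fraction of the relevant offline vertices brings a much larger fraction of $U$ to height $h$, and cannot supply so much water. To make sure that a fair share of this larger fraction lies in $B_h$, we argue inside subcubes in which $B_h$ looks random.

\begin{proof}
Choose $\alpha\in(0,1)$ with $(k+4)\alpha^{1/(2k)}\le k^{-2}$. Put $\kappa=\alpha^{1-1/(2k)}$ and $R=\lceil\alpha^{-2}\rceil$, and take $F$ from Lemma~\ref{lem:junta}. Define $j_0=0$ and $j_{r+1}=j_r+Fk^{j_r}$, and choose $T\ge2k^{1+j_R}/\alpha$. All these numbers depend only on $k$. Write $B=B_h$ and $A=\{v\in V:\lambda(v)\ge h\}$.

Consider a set $J$ of at most $j_R$ coordinates. For $a\in[k]^J$, let $V_a$ consist of the offline vertices whose type $x$ has $x_J=a$. Let $t_a$ be the least $t$ such that $v_1,\dots,v_t$ include at least $\alpha|V_a|$ vertices of $A\cap V_a$, or $\infty$ if there is no such $t$. Define
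\[ W_J=\Big\{y:\ \tau_h(y)\le\min_{a\ge y_J}t_a\Big\}, \]
with the convention $\infty\le\infty$.

\emph{Step 1: $B\cap W_J$ is small.} Let $u$ have type $y\in B\cap W_J$. It contains $1/k$ units of water at heights in $(h,h+1/k]$. Any vertex $v$ that supplies some of this water lies in $A$, and lies in $V_a$ for some $a\ge y_J$. Its position is at most
\[ \tau_{h+1/k}(y)\le\tau_h(y)+n/T\le t_a+n/T. \]
The set $A\cap V_a$ has fewer than $\alpha|V_a|$ vertices before position $t_a$. It has at most $n/T+1\le2n/T$ vertices with positions in $[t_a,t_a+n/T]$. Summing over $a$, all the suppliers together have at most $\alpha n+2k^{|J|}n/T$ units of water. Hence
\begin{equation}\label{eq:small}
\nu(B\cap W_J)\le k\alpha+2k^{1+|J|}/T\le(k+1)\alpha.
\end{equation}

\emph{Step 2: every slice of $W_J$ is large.} For $b\in[k]^J$, let $D_b$ be the slice of $W_J$ with $y_J=b$, regarded as a set in the remaining coordinates. It is a down-set by (W1). We claim that $\mu(D_b)\ge\alpha$. Let $a\ge b$ minimize $t_a$. If $t_a=\infty$, then $D_b$ is the whole space. Otherwise, consider the at least $\alpha|V_a|$ vertices of $A\cap V_a$ with positions at most $t_a$. If one of them has type $(a,x')$, then it is adjacent to the class $(b,x')$, so $x'\in D_b$ by (W1). All offline classes have the same size, so these points $x'$ have $\mu$-measure at least $\alpha$.

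Apply Lemma~\ref{lem:junta} to each $D_b$, and assemble the resulting sets as the slices of a single set $K_J$. Then $K_J$ depends only on a set $J^+\supseteq J$ of at most $|J|+Fk^{|J|}$ coordinates, and
\begin{equation}\label{eq:large}
\nu(K_J\mid y_J)\ge\kappa-\alpha\ \text{ for all }y_J, \qquad \nu(K_J\setminus W_J)\le\alpha.
\end{equation}

\emph{Step 3: choosing $J$.} Let $J_0=\emptyset$ and $J_{r+1}=J_r^+$ for $r<R$, so that $|J_r|\le j_r$. The functions $g_r=\nu(B\mid y_{J_r})$ form a martingale with values in $[0,1]$. Thus $\sum_{r<R}\|g_{r+1}-g_r\|_2^2\le1$, and some $r<R$ has $\|g_{r+1}-g_r\|_2\le\alpha$. Take $J=J_r$. Since $K_J$ depends only on $J_{r+1}$, the first part of \eqref{eq:large} gives
\[ \nu(B\cap K_J)=\E_\nu[g_{r+1}\one_{K_J}]\ge\E_\nu[g_r\one_{K_J}]-\alpha\ge(\kappa-\alpha)\nu(B)-\alpha\ge\kappa\,\nu(B)-2\alpha. \]
On the other hand, \eqref{eq:small} and the second part of \eqref{eq:large} give $\nu(B\cap K_J)\le(k+2)\alpha$. It follows that $\nu(B)\le(k+4)\alpha/\kappa=(k+4)\alpha^{1/(2k)}\le k^{-2}$.
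\end{proof}

\subsection{Constructing the Witness}

We now pick a coordinate that the water-filling process barely notices, and redirect the water along it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T$ from Lemma~\ref{lem:slow} and let $d=4k^5T^2$. Then $n\ge k^{2d}\ge T$. Fix $\sigma$ and run the water-filling process. Define heights
\[ h_1=0, \qquad h_b=h_{b-1}+\frac1{k-b+1}\quad(2\le b\le k). \]

\emph{The coordinate.} For $b\in[k]$, let $f_b(x)$ be the fraction of the offline class $x$ that has $\lambda(v)\ge h_b+1/k$. For $2\le b\le k$ and $s\in[T]$, let
\[ D_{b,s}=\{y:\tau_{h_b}(y)\le sn/T\}, \]
which is a down-set by (W1). We measure the spreads of the $f_b$ under $\mu$, and those of the $\one_{D_{b,s}}$ under $\nu$. There are at most $2kT$ functions in all. By Lemma~\ref{lem:spread} and averaging, some coordinate $i$ satisfies
\begin{equation}\label{eq:direction}
\sum_b s_i(f_b)+\sum_{b,s}s_i(\one_{D_{b,s}})\le2kT\sqrt{k/d}=\frac1k.
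\end{equation}

\emph{The set $S$.} Let $S$ consist of the offline vertices $v$ whose type $x$ satisfies $\lambda(v)\ge h_{x_i}+1/k$. By (W3), $\E_\mu f_b\ge(1-h_b)_+-1/k$. Together with \eqref{eq:direction}, this gives
\[ \frac{|S|}n=\frac1k\sum_b\E_\mu[f_b\mid x_i=b]\ge\frac1k\sum_b(1-h_b)_+-\frac2k. \]
For $b<k$ we have $h_b\le\ln\frac{k-1}{k-b}\le-\ln(1-b/k)$. The function $(1+\ln(1-z))_+$ is nonincreasing on $[0,1)$, equals $1$ at $z=0$, and has integral $1/e$. Comparing the sum with this integral yields
\begin{equation}\label{eq:S}
|S|\ge(1/e-3/k)\,n.
\end{equation}

\emph{The set $X$.} Call a type $y$ with $y_i=b\ge2$ \emph{late} if
\[ \tau_{h_b+1/k}(y)<\tau_{h_b}(y^{i\to k}). \]
Let $X$ consist of the online vertices whose type is late or has $y_i=1$.

Suppose that $y$ is late and $y\notin B_{h_b}$. Then the interval $[\tau_{h_b}(y),\tau_{h_b+1/k}(y)]$ lies in $[1,n]$ and is longer than $n/T$, so it contains $sn/T$ for some $s\in[T]$. For this $s$ we have $y\in D_{b,s}$ and $y^{i\to k}\notin D_{b,s}$. For any down-set $D$,
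\[ \nu\{y\in D:\ y^{i\to k}\notin D\}\le\E_\nu\big[\one_D(y^{i\to1})-\one_D(y^{i\to k})\big]=s_i(\one_D). \]
By Lemma~\ref{lem:slow} and \eqref{eq:direction}, the late types therefore have $\nu$-measure at most $k\cdot k^{-2}+1/k$. The types with $y_i=1$ have measure at most $2/k$. Hence
\begin{equation}\label{eq:X}
|X|\le4n/k.
\end{equation}

\emph{The matching $M$.} The set $N(S)\setminus X$ is a union of classes. Let $y$ be one of them, let $b=y_i\ge2$, and let $t^*$ be the position of its first neighbor in $S$. That neighbor has a type $x$ with $x_i\ge b$, so its value of $\lambda$ is at least $h_{x_i}+1/k\ge h_b+1/k$. Using (W1) and the fact that $y$ is not late, we obtain
\[ \tau_{h_b}(y^{i\to a})\le\tau_{h_b}(y^{i\to k})\le\tau_{h_b+1/k}(y)\le t^* \qquad\text{for all }a. \]
Reassign to class $y$ all the water that lies at heights in $(h_{b-1},h_b]$ in the classes $y^{i\to a}$ with $b\le a\le k$. These $k-b+1$ classes have the same size as class $y$, and all of them are filled to height $h_b$ by step $t^*$. The reassigned water therefore amounts to exactly one unit for each vertex of class $y$, and we share it equally among them. No water is reassigned twice, since its height determines $b$, and its original class determines the other coordinates of $y$.

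Let $v$, of type $x$, be a source of this water. Then $x\ge y^{i\to a}\ge y$ for some $a\ge b$, so $v$ is adjacent to class $y$. By (W2), $\lambda(v)<h_b+1/k\le h_{x_i}+1/k$, so $v\notin S$. The position of $v$ is at most $t^*$, and it is not $t^*$ because $v\notin S$. Thus $v$ precedes every neighbor of class $y$ in $S$.

We have built a fractional matching that saturates $N(S)\setminus X$ and uses only edges that are allowed in a witness. By Hall's theorem there is an integral matching $M$ with the same properties. By \eqref{eq:S} and \eqref{eq:X}, the witness $(S,X,M)$ has value at least $(1/e-7/k)n$. Lemma~\ref{lem:witness} gives $\rho\le1-1/e+7/k$, and $k$ is arbitrary.
\end{proof}

\section{The Limiting Ratio for Regular Graphs}
\label{sec:regular}

The following theorem combines Lemmas~\ref{lem:regular-pos} and~\ref{lem:regular-neg}.

\begin{theorem}\label{thm:regular}
As $\Delta\to\infty$,
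\[ 1-\frac1e-\frac4{\sqrt\Delta}\ \le\ \rho_\Delta\ \le\ 1-\frac1e+o(1). \]
\end{theorem}

\subsection{Positive Result}

\begin{lemma}\label{lem:regular-pos}
Suppose that $G$ has a fractional perfect matching $w$ with $w(u,v)\le1/\Delta$ on every edge, as every $\Delta$-regular graph does. Then a uniformly random $\sigma$ satisfies
\[ \E_\sigma\min_\pi|\textsc{Ranking}(\pi,\sigma)|\ge\Big(1-\frac1e-\frac4{\sqrt\Delta}\Big)n. \]
\end{lemma}

\begin{proof}
Draw independent uniform $t_v\in[0,1]$, and rank $V$ by increasing $t_v$. Put $c_v=e^{t_v-1}$ and $\delta(u,v)=w(u,v)c_v$. Condition (a) of Lemma~\ref{lem:certificate} holds with equality. For $t\in[0,1]$ let
\[ Z_u(t)=\sum_{v\in N(u)}\delta(u,v)\one[t_v>t], \]
so that $\E Z_u(t)=\int_t^1e^{s-1}ds=1-e^{t-1}$. Condition (b) then holds with $\xi_u=\sup_t|Z_u(t)-\E Z_u(t)|$.

By the standard symmetrization inequality,
\[ \E\xi_u\le2\,\E\sup_t\Big|\sum_{v\in N(u)}\epsilon_v\delta(u,v)\one[t_v>t]\Big|, \]
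where the $\epsilon_v$ are independent uniform signs. Given the $t_v$, the sums on the right are the partial sums of a martingale, taken in decreasing order of $t_v$. Doob's $L^2$ inequality gives $\E\xi_u\le4(\sum_vw(u,v)^2)^{1/2}\le4/\sqrt\Delta$. Since $\E c_v=1-1/e$, the claim follows from Lemma~\ref{lem:certificate}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:regular-pos} applies to any graph with a perfect matching once each vertex is replaced by $\Delta$ copies. Theorem~\ref{thm:main} applies to such blow-ups of $G_{k,d,n}$. Hence $1-1/e$ is also the exact limiting guarantee for finely divided items and buyers.
\end{remark}

\subsection{Negative Result}

\begin{lemma}\label{lem:regular-neg}
$\limsup_{\Delta\to\infty}\rho_\Delta\le1-1/e$.
\end{lemma}

\begin{proof}
Fix $k\ge3$, and take $d$ from Theorem~\ref{thm:main} and $\gamma$ from Claim~\ref{clm:coupling}. Let $C$ be the maximum of $\gamma(x,y)/(\mu(x)\nu(y))$. For large $\Delta$, let $n$ be the least multiple of $k^{2d}$ with $n\ge C\Delta$.

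We first make the graph nearly regular. Form $H$ from $G_{k,d,n}$ by keeping each edge between classes $x$ and $y$ independently with probability
\[ \frac{(\Delta-\Delta^{2/3})\,\gamma(x,y)}{n\,\mu(x)\nu(y)}. \]
These probabilities are at most $1$, and are bounded below by a positive constant that does not depend on $\Delta$. Every vertex has expected degree $\Delta-\Delta^{2/3}$. For large $\Delta$, both of the following hold with positive probability, and we fix such an $H$.
\begin{enumerate}
\item[(i)] All degrees lie in $[\Delta-2\Delta^{2/3},\Delta]$. By the Chernoff bound, this fails with probability at most $4n\exp(-\Omega(\Delta^{1/3}))$.
\item[(ii)] Any two sets of at least $k^{-2d-1}n$ vertices, taken from two adjacent classes, are joined by an edge of $H$. This fails with probability at most $4^n\exp(-\Omega(n^2))$.
\end{enumerate}

Fix a priority order on $H$, and let $(S,X,M)$ be the witness from Theorem~\ref{thm:main} in $G_{k,d,n}$. There, vertices in one online class have the same neighbors in $S$, so we may permute their partners freely. For each pair of classes, replace the edges of $M$ between them by a maximal matching of $H$ on the same endpoints, and add the online endpoints that are left over to $X$. By (ii), this adds at most $k^{2d}\cdot k^{-2d-1}n=n/k$ vertices to $X$. The set $N(S)$ can only shrink in $H$. After dropping the edges that are no longer needed, we have a witness in $H$ of value at least $(1/e-8/k)n$.

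Now take $\Delta$ disjoint copies of $H$. For each vertex of $H$ that has degree $\Delta-r$, add $r$ new vertices on the opposite side, each adjacent to all $\Delta$ copies of that vertex. The resulting graph is $\Delta$-regular, so it has a perfect matching. By (i), each side has at most $2\Delta^{2/3}n$ new vertices.

Any priority order on this graph induces an order on each copy. Take the union of the $\Delta$ witnesses, and add all new online vertices to $X$. The result is a witness of value at least $(1/e-8/k)\Delta n-2\Delta^{2/3}n$, in a graph with $(1+O(\Delta^{-1/3}))\Delta n$ vertices on each side. Thus $\limsup\rho_\Delta\le1-1/e+8/k$ for every $k$.
\end{proof}

\section{A Category Algorithm for General Graphs}
\label{sec:general}

The analysis of Lemma~\ref{lem:regular-pos} needs a fractional perfect matching with small weights, which a general graph need not have. In this section we spread the weight over two edges per vertex wherever possible. Linear programming duality then tells us how to rank the vertices for which this is not possible.

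\begin{theorem}\label{thm:general}
The \textsc{Cycle-Category} algorithm runs in polynomial time, and returns an order $\sigma$ with $|\textsc{Ranking}(\pi,\sigma)|\ge5n/9$ for every $\pi$. Consequently, $\rho\ge5/9$.
\end{theorem}

\subsection{Tiers and Categories}

\begin{definition}
A \emph{tiered cover} is a pair of functions $z:E\to\{0,1,2\}$ and $\varphi:U\cup V\to\mathbb{Z}$ such that the values of $z$ sum to $2$ at every vertex, and every edge $(u,v)$ with $u\in U$ satisfies
\[ \varphi(v)-\varphi(u)\ \begin{cases}\le0&\text{if }z(u,v)=0,\\ \in\{0,1\}&\text{if }z(u,v)=1,\\ =1&\text{if }z(u,v)=2.\end{cases} \]
We call $\varphi(v)$ the \emph{tier} of $v$. The endpoints of an edge with $z>0$ are \emph{$z$-neighbors}.
\end{definition}

\begin{lemma}\label{lem:cover}
A tiered cover exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Give each online vertex supply $2$ and each offline vertex demand $2$. Replace each edge by two arcs from $U$ to $V$, one of capacity $1$ and cost $0$, and the other of infinite capacity and cost $1$. Doubling a perfect matching gives a feasible flow. Take an integral minimum cost flow, and let $z(u,v)$ be its total on the two arcs. By optimality, it uses the second arc only when the first is full. As the costs are integers, there are integer optimal potentials $\varphi$. They satisfy $\varphi(v)-\varphi(u)\le\text{cost}$ on unsaturated arcs, and $\varphi(v)-\varphi(u)\ge\text{cost}$ on arcs with positive flow. These are the required conditions.
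\end{proof}

The components of the support of $z$ are doubled edges and cycles. Call $v\in V$ \emph{safe} if it has a neighbor $u$ with $\varphi(v)=\varphi(u)+1$ such that all other neighbors of $u$ lie in lower tiers than $v$. The offline endpoint of a doubled edge is safe. Also, if the two $z$-neighbors of an online vertex lie in different tiers, then the higher one is safe.

We view each cycle as a cyclic sequence of its offline vertices, and assign categories $1,2,3$ as follows.
\begin{itemize}
\item Safe vertices get category $3$.
\item On a cycle that has a safe vertex, each maximal run of unsafe vertices gets $3,1,3,1,\dots$.
\item A cycle with no safe vertex and an even number of offline vertices gets $3,1,\dots,3,1$.
\item A cycle with no safe vertex and an odd number of offline vertices gets $2,3,1,\dots,3,1$.
\end{itemize}
There are at least as many vertices in category $3$ as in category $1$. Consecutive unsafe vertices lie in the same tier and have different categories.

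Odd cycles need one more step. Define the \emph{conflict digraph} on the vertices of category $2$. It has an arc $m\to m'$, for $m\ne m'$, if some $z$-neighbor $u$ of $m'$ is adjacent to $m$ and $\varphi(m)=\varphi(u)=\varphi(m')$.

\begin{lemma}\label{lem:merge}
If the conflict digraph has a directed cycle, then we can find a tiered cover whose support has fewer components.
\end{lemma}

\begin{proof}
Let $m_1\to\dots\to m_r\to m_1$ be a simple directed cycle, with indices taken modulo $r$. Let $u_j$ be the online vertex that gives the arc $m_{j-1}\to m_j$. The $m_j$ lie on distinct cycles of the support, so $z(u_j,m_j)=1$ and $z(u_j,m_{j-1})=0$. Exchange these two values for every $j$. The sum at each vertex is unchanged. Every affected edge joins two vertices of the same tier, so the conditions on $\varphi$ still hold. Each of the $r$ cycles is opened into a path from $u_j$ to $m_j$, and the new edges join these paths into one cycle.
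\end{proof}

\begin{algorithm}[!h]
\caption{The \textsc{Cycle-Category} algorithm.}
\begin{algorithmic}
\Procedure{Cycle-Category}{$G=(U,V,E)$}
\State Compute a tiered cover $(z,\varphi)$ and assign categories
\While{the conflict digraph has a directed cycle}
\State Merge components as in Lemma~\ref{lem:merge} and reassign categories
\EndWhile
\State Rank $V$ by decreasing tier, and within a tier by increasing category
\State Break ties in category $2$ so that $m'\prec m$ for every arc $m\to m'$
\State Break all other ties arbitrarily and \textbf{return} the resulting order
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of \textsc{Cycle-Category}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The loop runs at most $n$ times and leaves an acyclic conflict digraph, so the order is well defined and is found in polynomial time. We apply Lemma~\ref{lem:certificate} with $\xi_u=0$. Let $c_v$ be $4/9$, $5/9$ or $6/9$ according as $v$ has category $1$, $2$ or $3$. Then $\sum_vc_v\ge5n/9$.

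We set $\delta(u,v)=0$ unless $v$ is unsafe and $u$ is one of its two $z$-neighbors. In that case the values are as follows.
\begin{itemize}
\item A vertex of category $1$ has $\delta=2/9$ on both edges.
\item A vertex of category $3$ has $\delta=3/9$ on both edges.
\item A vertex of category $2$ has $\delta=3/9$ on the edge leading to the consecutive vertex of category $1$, and $\delta=2/9$ on the edge leading to the consecutive vertex of category $3$.
\end{itemize}
Condition (a) holds, because a safe vertex is the first neighbor of some online vertex, and an unsafe vertex has $\sum_u\delta(u,v)=c_v$.

For condition (b), fix an edge $(u,v')$. If at most one neighbor $v\succ v'$ of $u$ has $\delta(u,v)>0$, then the left side is at most $6/9+3/9=1$.

Otherwise $u$ has two unsafe $z$-neighbors $v_1$ and $v_2$, with $v'\prec v_1\prec v_2$. They lie in the same tier and have different categories. In each of the three possible cases, $\delta(u,v_1)+\delta(u,v_2)=5/9$. It remains to show that $v'$ has category $1$. Since $z(u,v')=0$, we have $\varphi(v')\le\varphi(u)\le\varphi(v_1)$. Since $v'\prec v_1$, we also have $\varphi(v')\ge\varphi(v_1)$, so these three tiers are equal. The category of $v'$ is therefore at most that of $v_1$, which is at most $2$ because $v_1\prec v_2$. If $v'$ had category $2$, then so would $v_1$, and the conflict digraph would contain the arc $v'\to v_1$. This would force $v_1\prec v'$, a contradiction. So $c_{v'}=4/9$, and (b) holds.
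\end{proof}

\begin{remark}
The perfect matching assumption is not needed here. In an arbitrary bipartite graph, run the algorithm on the subgraph induced by the endpoints of a maximum matching, and rank the remaining offline vertices last. Extending $c$ and $\delta$ by zero preserves conditions (a) and (b). The order thus guarantees $5/9$ of a maximum matching.
\end{remark}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have shown that no priority order, however it is computed from the graph, guarantees more than $1-1/e$ against an adversarial arrival order. This constant is the exact limiting answer for regular graphs of large degree. For general graphs we have not determined the answer, but we have narrowed it to
\[ \frac59\le\rho\le1-\frac1e. \]
By Lemma~\ref{lem:regular-pos}, a graph whose ratio is noticeably below $1-1/e$ must have a heavy edge in every fractional perfect matching. This suggests the following questions.

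\begin{openproblem}
Is $\rho=1-1/e$? As a first step, is $\rho_\Delta\ge1-1/e$ for every fixed $\Delta$?
\end{openproblem}

\begin{openproblem}
Our hard graphs are enormous, because $T(k)$ in Lemma~\ref{lem:slow} comes from an iterated exponential. How small can a graph with $\rho(G)<2/3$ be?
\end{openproblem}

\begin{openproblem}
Does the method of Section~\ref{sec:general} improve on $5/9$ when the weight of each vertex is spread over three or more edges?
\end{openproblem}

\end{document}
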